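\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Char}{char}
\let\H\relax
\DeclareMathOperator{\H}{H}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{fact}[proposition]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\mf}{\mathfrak{m}}

\begin{document}
\title{Cyclic Algebras over Fields with Finitely Many Power Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

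\begin{abstract}
Let $p$ be a prime and let $F$ be a field of characteristic different from $p$ such that $F(\mu_p)$ has finitely many $p$th power classes.
We do not assume that $\mu_p\subset F$.
We prove that every central division $F$-algebra of exponent $p$ is a tensor product of cyclic algebras of degree $p$, that the $p$-primary Brauer group of $F$ is generated by cyclic algebras, and that, for odd $p$, this group is either zero or contains $\Q_p/\Z_p$.
This settles Albert's cyclicity problem, the question of generation by cyclic algebras, and the Brumer--Rosen conjecture for all fields of Serre's type (F).
We also prove that a $C_r$ field of type (F) has cohomological dimension at most $r$.
The proofs rest on a form of the recently proved elementary type conjecture which takes the action of $\Gal(F(\mu_p)|F)$ into account.
\end{abstract}

\maketitle

\section{Introduction}

Several of the oldest questions about the Brauer group of a field ask how much of it is accounted for by cyclic algebras.
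If the field contains enough roots of unity, the theorem of {\sc Merkurjev-Suslin} \cite{MS} shows that cyclic algebras generate the group, although it does not say how many of them are needed to write a given class.
Without roots of unity much less is known, since the corestriction of a cyclic algebra has no evident expression in terms of cyclic algebras.

The best known of these questions is Albert's: is every central division algebra of prime degree $p$ cyclic?
It is Problem 1.1 in the survey of {\sc Auel-Brussel-Garibaldi-Vishne} \cite{ABGV}.
The answer is positive for $p=2$, for $p=3$ by {\sc Wedderburn} \cite{We}, and for $p=5$ by recent work of {\sc Belmans-Van den Bergh} \cite{BV}.
For larger $p$, it is known over special fields, such as local and global fields and, by {\sc Saltman} \cite{Sa}, function fields of $\ell$-adic curves with $\ell\neq p$.

A second question, also discussed in \cite{ABGV}, is whether the $n$-torsion of $\Br(F)$ is generated by cyclic algebras of degree dividing $n$.
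For $n=p$, this was proved by {\sc Merkurjev} \cite{Me} when $[F(\mu_p):F]\leq 3$, and by {\sc Matzri} \cite{Ma} when $p=5$.
Closely related is the conjecture of {\sc Brumer-Rosen} \cite{BR}, which predicts that the $p$-primary part of $\Br(F)$ is either killed by $2$ or contains a non-zero divisible subgroup.
It is also proved in \cite{Me} when $[F(\mu_p):F]\leq 3$, and in particular for $p=2$.

In this paper we answer all three questions, at every prime, for the fields of type (F) in the sense of {\sc Serre} \cite[III.4.2]{Se}.
These are the perfect fields which have only finitely many extensions of each degree.
They include all quasi-finite fields, all perfect fields with finitely generated absolute Galois group, and all iterated Laurent series fields over a local field of characteristic $0$.
We do not settle any of the questions for arbitrary fields, and our method does not apply to function fields.

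The deep input is the elementary type conjecture of Efrat, proved in a recent preprint of {\sc Pstr\k{a}gowski} \cite{Ps}.
It describes the finitely generated maximal pro-$p$ Galois groups of fields which contain $\mu_p$.
Induction over this description is a familiar technique; the closest earlier work is that of {\sc Efrat} \cite{Ef2}, who used it to bound symbol lengths in the cohomology of groups of elementary type.
Two further steps are needed here.
First, we make the description compatible with the action of $\Gal(F(\mu_p)|F)$, so that it says something about $F$ itself.
Second, we compare symbol length with the \emph{index}, which is not visibly determined by the pro-$p$ Galois group.
For this we prove a relative statement which is strong enough to survive the induction (Proposition \ref{prop:length}).

\subsection{Notation and the Main Theorem}

Fix a prime $p$.
For a field $F$ with $\Char F\neq p$, we put $L=F(\mu_p)$ and write $L(p)$ for the maximal pro-$p$ Galois extension of $L$.
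We use the groups
\[ \Gamma=\Gamma_F=\Gal(L(p)|F),\qquad G=\Gal(L(p)|L),\qquad \Delta=\Gamma/G=\Gal(L|F). \]
The order of $\Delta$ divides $p-1$.
Since $\mu_{p^\infty}\subset L(p)$, the cyclotomic character defines a map $\theta:G\to\Z_p^\times$.
We say that $F$ is {\bf finite at $p$} if $\Char F\neq p$ and
\[ \rho(F):=\dim_{\Z/p}L^\times/L^{\times p} \]
is finite.
By Kummer theory, $\rho(F)$ is the minimal number of generators of $G$.

Let $n$ be a power of $p$.
We identify $\H^2(F,\mu_n)$ with the $n$-torsion subgroup ${}_n\!\Br(F)$, and we write $\Br(F)\{p\}=\H^2(F,\mu_{p^\infty})$ for the $p$-primary part.
For $b\in F^\times$, let $(b)\in\H^1(F,\mu_n)$ be its Kummer class.
For $\chi\in\H^1(F,\Z/n)$, we call $(\chi,b):=\chi\cup(b)$ a {\bf cyclic class}.
It is represented by a cyclic algebra whose degree is the order of $\chi$.
If $n=p$ and $\mu_p\subset F$, we fix an isomorphism $\mu_p\cong\Z/p$, regard $(a)$ as a character, and write $(a,b)=(a)\cup(b)$.
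Subgroups of profinite groups are closed, and $*$ denotes the free pro-$p$ product.

\begin{theorem}[Main Theorem]
\label{thm:main}
Let $F$ be a field which is finite at $p$.
Then the following hold:
\begin{enumerate}
\item Every central division $F$-algebra of exponent $p$ is isomorphic to a tensor product of cyclic algebras of degree $p$.
\item For every power $n$ of $p$, the group ${}_n\!\Br(F)$ is generated by the classes of cyclic algebras of degree dividing $n$.
\item If $p$ is odd, then $\Br(F)\{p\}$ is zero or contains a copy of $\Q_p/\Z_p$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:main} is proved in \S\ref{sec:brauer}.
A field of type (F) is finite at every prime other than its characteristic.
Being perfect, it has no Brauer classes of order equal to its characteristic.
Thus we obtain the following.

\begin{corollary}
\label{cor:typeF}
Let $F$ be a field of type {\rm (F)}.
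\begin{enumerate}
\item Every central division $F$-algebra of prime degree is cyclic.
\item For every $n\geq1$, the group ${}_n\!\Br(F)$ is generated by the classes of cyclic algebras of degree dividing $n$.
\item The Brumer--Rosen conjecture holds for $F$.
\end{enumerate}
\end{corollary}

Here (3) for $p=2$ is Merkurjev's result quoted above.
In \S\ref{sec:diophantine} we use the same method to answer, for fields of type (F), a question of Serre on the cohomological dimension of $C_r$ fields; see Theorem \ref{thm:serre}.

\section{Elementary Type without Roots of Unity}
\label{sec:structure}

In this section we show that the $p$-primary cohomology of a field which is finite at $p$ is either of a simple local kind, or can be computed from fields with smaller $\rho$.
By a \emph{$\Gamma$-module} we always mean a discrete $p$-primary torsion $\Gamma$-module.

\subsection{Facts about Maximal Pro-$p$ Galois Groups}

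\begin{lemma}
\label{lem:inflation}
For every $\Gamma$-module $M$ and every $j\geq0$, one has
\[ \H^j(F,M)=\H^j(\Gamma,M)=\H^j(G,M)^\Delta. \]
\end{lemma}
\begin{proof}
The group $L(p)^\times$ is $p$-divisible.
By the norm residue theorem \cite{MS}, \cite{Vo}, it follows that $\H^j(L(p),\Z/p)=0$ for $j>0$.
By d\'evissage, $\H^j(L(p),M)=0$ for $j>0$.
The Hochschild-Serre spectral sequence now gives the first equality.
It also gives the second, because $\Delta$ has order prime to $p$.
\end{proof}

Outside \S\ref{sec:diophantine}, we only need this lemma for $j\leq2$, where \cite{MS} suffices.

We say that $(G,\theta)$ is of {\bf $p$-adic type} if it is isomorphic to the corresponding pair for a finite extension of $\Q_p(\mu_p)$.
We will use the following two results.

\begin{fact}[{\cite[Theorem 1.3]{Ps}}]
\label{fact:etc}
Assume that $G$ is finitely generated.
Then $(G,\theta)$ belongs to the smallest class of pairs which
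\begin{enumerate}
\item contains the trivial pair, the pairs with group $\Z_p$, the pairs of $p$-adic type and, for $p=2$, the pair $(\Z/2,\theta)$ with $\theta$ non-trivial;
\item is closed under free pro-$p$ products and under $(H,\theta)\mapsto(\Z_p\rtimes_\theta H,\theta)$.
\end{enumerate}
\end{fact}

The second result is due to {\sc Engler-Koenigsmann} \cite{EK} for odd $p$, and to {\sc Engler-Nogueira} \cite{EN} for $p=2$; see also {\sc Efrat} \cite{Ef1}.

\begin{fact}
\label{fact:valuation}
Assume that $G$ has a non-trivial abelian normal subgroup, and that $G$ is not isomorphic to $\Z_p$, $\Z/2$ or $\Z_2\rtimes\Z/2$.
Then $L$ has a $p$-henselian valuation $u$ with residue characteristic different from $p$ and with $uL\neq p\cdot uL$.
\end{fact}

For such a valuation, Hensel's lemma for $X^p-a$ gives $1+\mf_u\subset L^{\times p}$.
This is the only form of $p$-henselianity that we will use.

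\subsection{Free Products}

We call a pro-$p$ group \emph{indecomposable} if it is not a free product of two non-trivial subgroups.

\begin{proposition}
\label{prop:free}
Let $F$ be finite at $p$, and assume that $G$ is free or is not indecomposable.
Then there are separable algebraic extensions $F_1,\dots,F_r$ of $F$, where $r\geq0$, with $\rho(F_i)<\rho(F)$, such that for every $\Gamma$-module $M$ the restriction map
\[ \H^j(F,M)\longrightarrow\bigoplus_{i=1}^r\H^j(F_i,M) \]
is surjective for $j=1$ and bijective for $j\geq2$.
\end{proposition}
\begin{proof}
The number of generators is additive in free products.
Hence we can write
\[ G=G_1*\cdots*G_s*\Phi, \]
where $\Phi$ is free and each $G_i$ is non-trivial, indecomposable and not isomorphic to $\Z_p$.
By assumption, each $G_i$ has fewer generators than $G$.
We recall three standard properties of such a decomposition.
\begin{enumerate}
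\item[(a)] A finitely generated subgroup of $G$ is a free product of a free group and of its intersections with certain conjugates of the factors \cite{HR}.
\item[(b)] For $g\in G$, one has $G_i\cap gG_{i'}g^{-1}=1$ unless $i=i'$ and $g\in G_i$ \cite[Theorem 9.1.12]{RZ}.
\item[(c)] The map $\H^j(G,M)\to\bigoplus_{i=1}^s\H^j(G_i,M)$ is surjective for $j=1$ and bijective for $j\geq2$ \cite[Theorem 4.1.4]{NSW}.
\end{enumerate}

Let $\gamma\in\Gamma$.
By (a), the indecomposable group $\gamma G_i\gamma^{-1}$ lies in $gG_{i'}g^{-1}$ for some $i'$ and some $g\in G$.
Likewise $\gamma^{-1}gG_{i'}g^{-1}\gamma$ lies in a $G$-conjugate of one of the factors.
This conjugate contains $G_i$, so by (b) it equals $G_i$.
Therefore $\gamma G_i\gamma^{-1}=gG_{i'}g^{-1}$.
Thus $\Delta$ permutes the $G$-conjugacy classes of $G_1,\dots,G_s$, and these classes are distinct by (b).
We number the factors so that $G_1,\dots,G_r$ represent the orbits.

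Let $N_i$ be the normalizer of $G_i$ in $\Gamma$.
By (b), one has $N_i\cap G=G_i$, and $N_i/G_i$ is the stabilizer $\Delta_i\subset\Delta$ of the class of $G_i$.
Let $F_i$ be the fixed field of $N_i$ in $L(p)$.
Then $F_i(\mu_p)=F_iL$ is the fixed field of $G_i$, and its maximal pro-$p$ extension is $L(p)$.
Hence $\Gamma_{F_i}=N_i$ and $\rho(F_i)<\rho(F)$.

In the notation above, conjugation by $g^{-1}\gamma$ defines an isomorphism $\H^j(G_i,M)\to\H^j(G_{i'},M)$.
By (b), it depends only on the image of $\gamma$ in $\Delta$.
This makes the target of the map in (c) into a $\Delta$-module, namely the sum over $i\leq r$ of the modules induced from the $\Delta_i$-modules $\H^j(G_i,M)$.
The map in (c) is equivariant.
Taking $\Delta$-invariants is exact, and it turns the target into
\[ \bigoplus_{i=1}^r\H^j(G_i,M)^{\Delta_i}. \]
The proposition now follows from Lemma \ref{lem:inflation}, applied to $F$ and to each $F_i$.
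\end{proof}

\subsection{Fields of Local Type}

We say that $F$ is of {\bf local type} if $(G,\theta)$ is of $p$-adic type, or if $p=2$ and $(G,\theta)$ is the pair $(\Z/2,\theta)$ of Fact \ref{fact:etc}.

\begin{proposition}
\label{prop:local}
Let $F$ be of local type.
\begin{enumerate}
\item Let $\alpha\in\Br(F)$ have order $n=p^e>1$.
Then $\H^1(F,\Z/n)$ contains a character of order $n$, and for every such character $\chi$ there is $b\in F^\times$ with $\alpha=(\chi,b)$.
\item If $p$ is odd, then $\Br(F)\{p\}$ is $0$ or $\Q_p/\Z_p$.
\item Either $p=2$ and $F$ is formally real, or $\H^j(F,\Z/p)=0$ for all $j>2$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose first that $G=\Z/2$, so that $F=L$ and $G$ acts on $\mu_{2^\infty}$ by inversion.
Then $\Br(F)\{2\}=\H^2(\Z/2,\mu_{2^\infty})$ has order $2$.
It is generated by the square of the non-trivial character, which proves (1).
Also, $\sqrt{-1}\notin F$, and $F(\sqrt{-1})$ is quadratically closed.
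A sum of two squares in $F$ is a norm from this field, hence a square.
So $F$ is formally real.

Now suppose that $(G,\theta)$ is isomorphic to the pair of a finite extension $K$ of $\Q_p(\mu_p)$.
By Lemma \ref{lem:inflation}, the fields $L$ and $K$ have the same cohomology with coefficients in $\Z/n$ and $\mu_n$, compatibly with cup products.
This gives (3).

The character $\theta$ has infinite image.
Thus $\Gal(F(\mu_{p^\infty})|F)$ is an infinite subgroup of $\Z_p^\times$, and it has $\Z_p$ as a quotient.
In particular $F$ has characters of order $n$.
Let $\chi$ be any one of them.
Its restriction $\chi_L$ still has order $n$.
By local class field theory for $K$, there is $y\in\H^1(L,\mu_n)$ with $\chi_L\cup y=\alpha_L$.
Since $\chi_L$ and $\alpha_L$ are $\Delta$-invariant, we may replace $y$ by its average over $\Delta$.
Then $y=(b)$ for some $b\in F^\times$, and (1) follows.

Finally, $\Delta$ acts on $\Br(L)\{p\}\cong\Q_p/\Z_p$ through a character of order prime to $p$.
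The group of invariants is everything if this character is trivial, and zero otherwise.
This proves (2).
\end{proof}

\subsection{Invariant Valuations}

Call a valuation $u$ of $L$ {\bf admissible} if its residue characteristic is not $p$, if $1+\mf_u\subset L^{\times p}$, and if $uL\neq p\cdot uL$.

\begin{lemma}
\label{lem:invariant}
If $L$ has an admissible valuation, then it has one whose valuation ring is $\Delta$-invariant.
\end{lemma}
\begin{proof}
Let $u$ be admissible.
For $\delta\in\Delta$, consider the ring generated by $\Oc_u$ and $\delta\Oc_u$.
These rings contain $\Oc_u$, so they are valuation rings and form a chain.
Let $\Oc_w=\Oc_u\cdot\delta\Oc_u$ be the largest one.
It is generated by all the conjugates of $\Oc_u$, so it is $\Delta$-invariant.
As $w$ is a coarsening of $u$, its residue characteristic is not $p$, and $1+\mf_w\subset L^{\times p}$.
It remains to show that $wL$ is not $p$-divisible, and we may assume that $\Oc_w\neq\Oc_u$.

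Since $\delta$ has finite order, neither of $\Oc_u$ and $\delta\Oc_u$ can be properly contained in the other.
Hence they induce two non-trivial independent valuations $u_1,u_2$ on the residue field $\kappa$ of $w$.
The principal units of $u_1$ and of $u_2$ are $p$th powers in $\kappa$.
By the approximation theorem, every element of $\kappa^\times$ is the product of a principal unit of $u_1$ and a principal unit of $u_2$.
So $\kappa^\times$ is $p$-divisible, and therefore so is $u_1\kappa=\ker(uL\to wL)$.
It follows that $wL/p\cong uL/p\neq0$.
\end{proof}

The next proposition is a variant of results of {\sc Wadsworth} \cite{Wa} on $p$-henselian fields.

\begin{proposition}
\label{prop:hensel}
Let $F$ be finite at $p$, and let $u$ be a $\Delta$-invariant admissible valuation of $L$.
Let $F^h$ be the henselization of $F$ at $v=u|_F$, and let $k$ be its residue field.
Then the restriction map $\Gamma_{F^h}\to\Gamma_F$ is an isomorphism, and $\rho(k)<\rho(F)$.
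\end{proposition}
\begin{proof}
Since $u$ is the only extension of $v$ to $L$, the field $L^h=F^hL$ is the henselization of $L$, and $\Gal(L^h|F^h)=\Delta$.
The extension $L^h|L$ is immediate, and in both fields the principal units are $p$th powers.
Hence $L^\times/p\to(L^h)^\times/p$ is bijective.

We claim that every pair $(x,1-x)$ with $x\in L^h\smallsetminus\{0,1\}$ agrees, up to principal units, with such a pair from $L$.
After exchanging $x$ and $1-x$ if necessary, we may assume that $u(1-x)\leq0$.
Then $u(x)\geq u(1-x)$.
Choose $y\in L$ with $u(x-y)>u(x)$.
Both $y/x$ and $(1-y)/(1-x)$ are principal units, which proves the claim.

Thus $L$ and $L^h$ have the same Steinberg relations modulo $p$, and $K_2(L)/p\to K_2(L^h)/p$ is bijective.
By the Merkurjev-Suslin theorem and Lemma \ref{lem:inflation}, the map $\Gal(L^h(p)|L^h)\to G$ induces isomorphisms on $\H^1(\bullet,\Z/p)$ and $\H^2(\bullet,\Z/p)$.
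Such a map of pro-$p$ groups is an isomorphism \cite[Proposition 1.6.15]{NSW}.
Hence so is $\Gamma_{F^h}\to\Gamma_F$.

The residue field of $L^h$ is $k(\mu_p)$.
Therefore $\rho(F)=\rho(k)+\dim uL/p>\rho(k)$.
\end{proof}

We can now summarize this section.

\begin{theorem}
\label{thm:trichotomy}
Let $F$ be finite at $p$.
Then one of the following holds:
\begin{enumerate}
\item[(A)] The conclusion of Proposition \ref{prop:free} holds for $F$.
\item[(B)] $F$ is of local type.
\item[(C)] $F$ has a valuation whose residue field $k$ is finite at $p$ with $\rho(k)<\rho(F)$, and whose henselization $F^h$ has the following property: $\H^j(F,M)\to\H^j(F^h,M)$ is bijective for all $j$ and all $\Gamma$-modules $M$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $G$ is free or is not indecomposable, then (A) holds.
Note that this covers the trivial group, $\Z_p$, and $\Z_2\rtimes\Z/2\cong\Z/2*\Z/2$.
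Otherwise, Fact \ref{fact:etc} shows that $F$ is of local type, or that $G$ has the form $\Z_p\rtimes_\theta H$.
In the latter case $L$ has an admissible valuation by Fact \ref{fact:valuation}.
Then (C) follows from Lemma \ref{lem:invariant}, Proposition \ref{prop:hensel} and Lemma \ref{lem:inflation}.
\end{proof}

\section{Henselian Fields}
\label{sec:henselian}

This section collects two known computations in the form in which we need them.
Let $(E,v)$ be a henselian field whose residue field $\kappa$ has characteristic different from $p$.
We regard the cohomology of $\kappa$ as a subgroup of the cohomology of $E$ by inflation.

\begin{lemma}
\label{lem:decomposition}
Assume that the values of $t_1,\dots,t_m\in E^\times$ form a basis of $vE/p$.
Let $M$ be a $\Gamma_\kappa$-module.
For $I\subset\{1,\dots,m\}$, let $(t_I)$ be the cup product, in increasing order, of the Kummer classes $(t_i)\in\H^1(E,\Z_p(1))$ with $i\in I$.
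Then
\[ \H^j(E,M)=\bigoplus_I\H^{j-|I|}\bigl(\kappa,M(-|I|)\bigr)\cup(t_I), \]
and cup product with $(t_I)$ is injective on the corresponding summand.
\end{lemma}
\begin{proof}
The inertia group of $E$ is an extension of $T=\Hom(vE,\Z_p(1))\cong\Z_p(1)^m$ by a group of order prime to $p$.
Its $i$th cohomology group with coefficients in $M$ is therefore $\bigoplus_{|I|=i}M(-i)\cup(t_I)$.
The classes $(t_I)$ come from $E$, so the Leray-Hirsch argument applies to the Hochschild-Serre spectral sequence of the inertia group.
\end{proof}

In particular, for $n$ a power of $p$, every $\alpha\in{}_n\!\Br(E)$ has a unique expression
\begin{equation}
\label{eq:expansion}
\alpha=\beta+\sum_i(\chi_i,t_i)+\sum_{i<j}\epsilon_{ij}\cup(t_i)\cup(t_j)
\end{equation}
with $\beta\in{}_n\!\Br(\kappa)$, $\chi_i\in\H^1(\kappa,\Z/n)$ and $\epsilon_{ij}\in\H^0(\kappa,\Z/n(-1))$.
If $\mu_p\not\subset\kappa$, then all the $\epsilon_{ij}$ vanish, and $\H^1(E,\Z/p)=\H^1(\kappa,\Z/p)$.

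\begin{lemma}
\label{lem:index}
Let $\beta\in{}_p\!\Br(\kappa)$.
Let $\chi_1,\dots,\chi_h\in\H^1(\kappa,\Z/p)$ be linearly independent, and let $\kappa'|\kappa$ be the extension which they cut out.
Let $w_1,\dots,w_h,a_1,b_1,\dots,a_l,b_l\in E^\times$ have linearly independent values in $vE/p$, where $l=0$ if $\mu_p\not\subset\kappa$.
Then
\[ \ind\Bigl(\beta+\sum_{i=1}^h(\chi_i,w_i)+\sum_{j=1}^l(a_j,b_j)\Bigr)=p^{h+l}\cdot\ind(\beta_{\kappa'}). \]
\end{lemma}
\begin{proof}
The tensor product of the algebras $(\chi_i,w_i)$ is a nicely semiramified division algebra, with residue field $\kappa'$ and value group $vE+\sum_i\Z\, v(w_i)/p$ \cite[Example 4.3]{JW}.
By {\sc Jacob-Wadsworth} \cite[Theorem 5.15]{JW}, the division algebra $D$ in the class $\beta+\sum_i(\chi_i,w_i)$ has this same value group, and it has degree $p^h\cdot\ind(\beta_{\kappa'})$.

The tensor product $S$ of the algebras $(a_j,b_j)$ is a totally ramified division algebra of degree $p^l$.
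Its value group is generated over $vE$ by the elements $v(a_j)/p$ and $v(b_j)/p$.
Thus $S$ is defectless with residue field $\kappa$, and the value groups of $D$ and $S$ intersect in $vE$.
Under these conditions $D\otimes_ES$ is a division algebra, by {\sc Morandi} \cite[Theorem 1]{Mo}.
\end{proof}

\section{Brauer Groups}
\label{sec:brauer}

We prove each part of Theorem \ref{thm:main} by induction on $\rho(F)$, going through the three cases of Theorem \ref{thm:trichotomy}.
If $\rho(F)=0$, we are in case (A) with $r=0$, so no separate initial step is needed.

\subsection{The Proof of Theorem \ref{thm:main} -- Algebras of Exponent $p$}

Let $X$ be a subgroup of the finite group $\H^1(F,\Z/p)$, and let $F_X|F$ be the abelian extension which it cuts out.
Let $B_X\subset{}_p\!\Br(F)$ be the subgroup generated by the classes $(\chi,c)$ with $\chi\in X$ and $c\in F^\times$.
It is split by $F_X$.
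For $\alpha\in{}_p\!\Br(F)$, let $\ell_X(\alpha)$ be the least $s$ such that $\alpha$ is congruent modulo $B_X$ to a sum of $s$ cyclic classes of degree dividing $p$.
We put $\ell_X(\alpha)=\infty$ if there is no such $s$.

\begin{proposition}
\label{prop:length}
Let $F$ be finite at $p$.
Then $p^{\ell_X(\alpha)}=\ind(\alpha_{F_X})$ for all $X$ and $\alpha$.
\end{proposition}
\begin{proof}
Clearly $\ind(\alpha_{F_X})\leq p^{\ell_X(\alpha)}$.
Write $\ind(\alpha_{F_X})=p^s$.
We must show that $\ell_X(\alpha)\leq s$.

\smallskip\noindent\emph{Case} (A).
Let $\chi_1,\dots,\chi_q$ be a basis of $X$.
The index of $\alpha$ over $F_iF_X$ is at most $p^s$.
By induction, adding trivial terms if necessary, we can write
\[ \alpha_{F_i}=\sum_{j=1}^q(\chi_j,c_{ij})+\sum_{j=1}^s(\psi_{ij},b_{ij}) \]
with $c_{ij},b_{ij}\in F_i^\times$ and $\psi_{ij}\in\H^1(F_i,\Z/p)$.
Restriction to the $F_i$ is jointly surjective on $\H^1(\bullet,\Z/p)$ and on $\H^1(\bullet,\mu_p)$.
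So there are $\psi_j\in\H^1(F,\Z/p)$ and $c_j,b_j\in F^\times$ which restrict, for every $i$, to $\psi_{ij}$ and to the Kummer classes of $c_{ij},b_{ij}$.
Since restriction is injective on $\H^2(\bullet,\mu_p)$, we get
\[ \alpha=\sum_{j=1}^q(\chi_j,c_j)+\sum_{j=1}^s(\psi_j,b_j). \]

\smallskip\noindent\emph{Case} (B).
We may assume that $\alpha\neq0$.
If $X\neq0$, then $\alpha\in B_X$ by Proposition \ref{prop:local}(1).
If $X=0$, then $s\geq1$, while $\ell_X(\alpha)=1$ by the same result.

\smallskip\noindent\emph{Case} (C).
Replacing $F$ by $F^h$ does not change $\ell_X(\alpha)$ and does not increase $s$.
So we may assume that $(F,v)$ is henselian, with residue field $k$.
We first put $\alpha$ into a normal form modulo $B_X$.
This changes neither $\ell_X(\alpha)$ nor $s$.

Put $X_0=X\cap\H^1(k,\Z/p)$.
Choose $t_1,\dots,t_m\in F^\times$ whose values form a basis of $vF/p$, in such a way that
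\[ X=X_0\oplus\langle(t_1),\dots,(t_q)\rangle \]
for some $q\geq0$.
If $\mu_p\not\subset k$, then $X=X_0$ and $q=0$.
In the expansion \eqref{eq:expansion} of $\alpha$, every term which involves one of $t_1,\dots,t_q$ lies in $B_X$, by antisymmetry of the cup product.
We discard these terms.
Let $W\subset F^\times/p$ be the span of $t_{q+1},\dots,t_m$.

Suppose that $\mu_p\subset k$.
The coefficients $\epsilon_{ij}$ define an element of $\bigwedge^2W$.
Choose a basis of $W$ in which this element is $\sum_{j=1}^la_j\wedge b_j$, and let $W'$ be the span of the remaining basis vectors.
Since $(w,w)=(-1,w)$ for all $w$, we see that $\alpha-\sum_j(a_j,b_j)$ is the sum of a class in ${}_p\!\Br(k)$ and of classes $(u,w)$ with $u$ a unit and $w\in W$.
For units $u,u'$, one has
\[ (a,b)+(u,a)+(u',b)=(au',bu^{-1})+(u',u). \]
Hence, after multiplying the $a_j$ and $b_j$ by units, we may assume that only terms $(u,w)$ with $w\in W'$ occur.
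If instead $\mu_p\not\subset k$, we put $l=0$ and $W'=W$.

In both cases, $\alpha-\sum_j(a_j,b_j)$ is now the sum of a class $\beta\in{}_p\!\Br(k)$ and of the image of a tensor in $\H^1(k,\Z/p)\otimes W'$.
We may change this tensor by elements of $X_0\otimes W'$.
Writing it with as few terms as possible, we arrive at
\begin{equation}
\label{eq:normal}
\alpha=\beta+\sum_{i=1}^h(\chi_i,w_i)+\sum_{j=1}^l(a_j,b_j).
\end{equation}
Here $\chi_1,\dots,\chi_h\in\H^1(k,\Z/p)$ are linearly independent modulo $X_0$, and the values of all the elements $t_1,\dots,t_q,w_i,a_j,b_j$ are linearly independent in $vF/p$.

Put $Y=X_0+\langle\chi_1,\dots,\chi_h\rangle$, and write $\ind(\beta_{k_Y})=p^{s'}$.
By induction, $\beta$ is the sum of an element of $B_{X_0}$, a class $\sum_i(\chi_i,c_i)$ with the $c_i$ units, and $s'$ cyclic classes.
Since $(\chi_i,w_i)+(\chi_i,c_i)=(\chi_i,w_ic_i)$, we obtain
\[ \ell_X(\alpha)\leq h+l+s'. \]

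On the other hand, the henselian field $E=F_X$ has degree $|X_0|\cdot p^q$ over $F$.
By the fundamental inequality, its residue field is $k_{X_0}$ and its value group is $vF+\sum_{i\leq q}\Z\, v(t_i)/p$.
So the $\chi_i$ remain independent over this residue field, and the values of the $w_i,a_j,b_j$ remain independent in $vE/p$.
Lemma \ref{lem:index}, applied to \eqref{eq:normal} over $E$, gives $s=h+l+s'$.
This completes the induction.
\end{proof}

Now let $D$ be a central division $F$-algebra of exponent $p$ and degree $p^s$.
By Proposition \ref{prop:length} with $X=0$, the algebra $D$ is Brauer equivalent to a tensor product of $s$ cyclic algebras of degree $p$.
The two algebras have the same degree, so they are isomorphic.
This proves Theorem \ref{thm:main}(1).

\subsection{The Proof of Theorem \ref{thm:main} -- Generation}

We show that every $\alpha\in\H^2(F,\mu_n)$ is a sum of classes $(\chi,b)$ with $\chi\in\H^1(F,\Z/n)$.

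In case (A), write each $\alpha_{F_i}$ as such a sum, with the same number of terms for all $i$.
Lift the characters and the Kummer classes simultaneously to $F$, using Proposition \ref{prop:free} for $M=\Z/n$ and $M=\mu_n$.
The resulting sum has the same restrictions as $\alpha$, so it equals $\alpha$.

In case (B), the class $\alpha$ is itself cyclic, by Proposition \ref{prop:local}(1).

In case (C), we may assume that $F$ is henselian and use \eqref{eq:expansion}.
The class $\beta$ is a sum of cyclic classes by induction.
The other terms are cyclic, because $\epsilon_{ij}\cup(t_i)$ is an element of $\H^1(F,\Z/n)$.
This proves Theorem \ref{thm:main}(2).

\subsection{The Proof of Theorem \ref{thm:main} -- Divisible Subgroups}

Let $p$ be odd, and assume that $\Br(F)\{p\}\neq0$.
In case (A), one has $\Br(F)\{p\}\cong\bigoplus_i\Br(F_i)\{p\}$, and we conclude by induction.
Case (B) is Proposition \ref{prop:local}(2).

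In case (C), Lemma \ref{lem:decomposition} with $M=\mu_{p^\infty}$ gives
\[ \Br(F)\{p\}\cong\Br(k)\{p\}\oplus\H^1(k,\Q_p/\Z_p)^m\oplus\H^0(k,\Q_p/\Z_p(-1))^{\binom m2}. \]
If the first summand is non-zero, we conclude by induction.
If the second is non-zero, then $k$ has a cyclic extension of degree $p$.
Since $p$ is odd, $k$ then has a $\Z_p$-extension, by a theorem of {\sc Whaples} \cite{Wh}.
So the second summand contains $\Q_p/\Z_p$.
Otherwise the third summand is non-zero, so $\mu_p\subset k$, while $k$ has no cyclic extension of degree $p$.
Then $\mu_{p^\infty}\subset k$, and the third summand is a non-zero power of $\Q_p/\Z_p$.
This completes the proof of Theorem \ref{thm:main}.

\begin{remark}
Parts (1) and (2) of Corollary \ref{cor:typeF} extend to all algebraic extensions of a field of type (F), since a central simple algebra over such an extension is defined over a finite subextension.
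On the other hand, cyclicity fails in degree $p^2$.
Over the field $\C((t_1))\cdots((t_4))$, which is of type (F), the division algebra $(t_1,t_2)\otimes(t_3,t_4)$ is not cyclic, because it is not split by any cyclic extension of degree $p^2$.
\end{remark}

\section{Diophantine Dimension}
\label{sec:diophantine}

A field is $C_r$ if every form of degree $d$ in more than $d^r$ variables over it has a non-trivial zero.
This property passes to algebraic extensions.
Serre asked whether a $C_r$ field has cohomological dimension at most $r$ \cite[II.4.5]{Se}.
This is known for $r\leq2$, and at the prime $2$.
For odd $p$, {\sc Krashen-Matzri} \cite{KM} proved a bound for $\cd_p$ of order $r\log p$.
Theorem \ref{thm:trichotomy} gives the expected bound for fields of type (F).

\begin{proposition}
\label{prop:forms}
Let $F$ be finite at $p$, with $\mu_p\subset F$ and $\H^j(F,\Z/p)\neq0$.
Then some separable algebraic extension of $F$ has an anisotropic form of degree $p$ in $p^j$ variables.
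\end{proposition}
\begin{proof}
For $j=0$, take $x^p$.
For $j=1$, take the norm form of a cyclic extension of degree $p$.
For $j\geq2$, we argue by induction on $\rho(F)$.

In case (A), one has $\H^j(F_i,\Z/p)\neq0$ for some $i$, and the induction hypothesis applies.
In case (B), we use Proposition \ref{prop:local}.
If $p=2$ and $F$ is formally real, take the sum of $2^j$ squares.
Otherwise $j=2$, there is a cyclic division algebra of degree $p$ over $F$, and we take its reduced norm.

In case (C), Lemma \ref{lem:decomposition} shows that $\H^{j-i}(k,\Z/p)\neq0$ for some $i\leq m$.
By induction, a separable algebraic extension $k'$ of $k$ has an anisotropic form of degree $p$ in $p^{j-i}$ variables.
Lift it to a form $f$ over the valuation ring of the unramified extension of $F^h$ with residue field $k'$.
For every non-zero vector $x$, one has $f(x)\neq0$ and $v(f(x))\in p\cdot vF$.
Consider the form
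\[ \sum_{a\in\{0,\dots,p-1\}^i}t_1^{a_1}\cdots t_i^{a_i}\,f(x_a) \]
in $p^j$ variables.
At any point, its non-zero terms have pairwise distinct values modulo $p\cdot vF$.
Hence it is anisotropic.
\end{proof}

\begin{theorem}
\label{thm:serre}
Let $F$ be a $C_r$ field of type {\rm (F)}.
Then $\cd F\leq r$.
\end{theorem}
\begin{proof}
A $C_0$ field is algebraically closed, so we may assume that $r\geq1$.
If $p=\Char F$, then $\cd_pF\leq1$.
Let $p\neq\Char F$, and let $K$ be a finite extension of $F(\mu_p)$.
Then $K$ is finite at $p$, and all of its algebraic extensions are $C_r$.
By Proposition \ref{prop:forms}, one has $\H^{r+1}(K,\Z/p)=0$.
The fixed field of a $p$-Sylow subgroup of the absolute Galois group of $F$ is a filtered union of such fields $K$.
Therefore $\cd_pF\leq r$.
\end{proof}

\end{document}
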